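# A short proof of the rainbow clique subdivision theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that, for fixed $t$, every properly edge-coloured $n$-vertex graph of average degree at least $(\log n)^{2+o(1)}$ contains a rainbow subdivision of $K_t$. We give a short, self-contained proof. It shows that average degree $O_t(\log n\log\log n)$ suffices, which improves the best previous bound for fixed $t\ge4$ and matches the best known bound for rainbow cycles.

## 1. Introduction

Graphs are finite and simple, and logarithms are to base 2. An edge-colouring is *proper* if each colour class is a matching. A subgraph is *rainbow* if its edges have distinct colours.

### Previous results

Fix $t\ge3$. What average degree forces a rainbow subdivision of $K_t$ in a properly edge-coloured $n$-vertex graph? Keevash, Mubayi, Sudakov and Verstraëte [4] observed that the hypercube, coloured by directions, has degree $\log n$ and no rainbow cycle. It is conjectured that $O_t(\log n)$ suffices (see [7]). The known upper bounds are as follows.

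| Authors | Sufficient average degree |
|---|---|
| Jiang, Methuku and Yepremyan [3] | $e^{O(\sqrt{\log n})}$ |
| Jiang, Letzter, Methuku and Yepremyan [2] | $(\log n)^{53}$ |
| Tomon [8] | $(\log n)^{6+o(1)}$ |
| Wang [9] | $(\log n)^{2+o(1)}$ |
| Kuang and Wang [5] | $O(t^2\log n\,(\log\log n)^6)$ |

For cycles, which are the case $t=3$, Alon, Bucić, Sauermann, Zakharov and Zamir [1] proved the bound $O(\log n\log\log n)$. Lin [6] recently gave a short proof of that result.

### What is new

**Theorem.** *Let $t,n\ge2$ be integers. Every properly edge-coloured $n$-vertex graph of average degree at least*
$$256\,t^9\,\log n\cdot\log(t^3\log n)$$
*contains a rainbow subdivision of $K_t$.*

For fixed $t$ this bound is $O_t(\log n\log\log n)$. It therefore implies Wang's theorem [9, Theorem 1.1] in full, the case $t=1$ being trivial. It also improves the bound of [5] by a factor of order $(\log\log n)^5$. Our dependence on $t$ is worse than in [5]. Unlike the proofs in [5, 9], ours does not bound the lengths of the paths, which Wang's statement does not require.

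The main contribution is the simplicity of the proof. The proofs in [5, 9] find the paths one at a time, so they must keep the paths short and avoid sets of forbidden vertices and colours. To do this, [9] uses many rounds of sprinkling and a concentration lemma from [8], while [5] combines sprinkling with the thinning process of [1]. We need none of these devices. We distribute the vertices and colours at random among the $\binom t2$ paths, choose the branch vertices at random, and obtain all the paths at once from one differential inequality. The only concentration estimate is Chebyshev's inequality for one binomial variable.

Several ideas come from earlier work, although everything we use is proved below.

- Passing to a subgraph that is dense relative to the logarithm of its order is an idea of [9]. The resulting inequality (1) appears in [6].
- Sampling both vertices and colours is an idea of Tomon [8].
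- Differentiating the expected logarithm of the number of reachable vertices is Lin's method [6]. Step 1 below is his argument, which builds on [1].

The new ingredient, in Steps 2 and 3, makes Lin's method work when vertices are sampled too. This is what makes the paths internally disjoint. Lin also treats edges that carry several colours, but his bound is proportional to the number of times a colour can occur at a vertex. So one cannot simply regard a vertex as an extra colour on all its edges. Instead we measure the boundary of a set $U$ by
$$\sum_{u\in U}\log\frac{|U\cup N(u)|}{|U|},$$
which discounts vertices of very large degree.

## 2. Reduction to a reachability lemma

Let $H$ be a properly edge-coloured graph with vertex set $V$ and colour set $C$, and let $X$ be the disjoint union of $V$ and $C$. For $S\subseteq X$, an *$S$-path* is a rainbow path whose colours and internal vertices all belong to $S$. Its ends need not belong to $S$. For $x\in V$, let $U_x(S)$ be the set of vertices joined to $x$ by an $S$-path, including $x$ itself.

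A *$p$-random* subset of $X$ contains each element independently with probability $p$. We write $e(A)$ for the number of edges inside $A$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$.

**Lemma.** *Let $0<p\le1/2$, let $m=|V|\ge2$, and let $h\ge128p^{-3}\log(p^{-1}\log m)$. Suppose that*
$$e(A,V\setminus A)\ \ge\ h|A|\log\frac m{|A|}\qquad\text{for every nonempty }A\subseteq V.\tag{1}$$
*If $x\in V$ and $S\subseteq X$ is $p$-random, then $\mathbb E|U_x(S)|\ge(1-p)m$.*

Taking $|A|=1$ in (1) shows that $H$ has minimum degree at least $h\log m$.

**Proof of the Theorem from the Lemma.** Put $p=t^{-3}$ and $h=128p^{-3}\log(p^{-1}\log n)$. The given graph $G$ has at least $hn\log n$ edges. Choose a smallest vertex set $V$ such that $m=|V|\ge2$ and $e(V)\ge hm\log m$, and let $H=G[V]$.

Every nonempty proper subset $A$ of $V$ satisfies $e(A)\le h|A|\log|A|$. This is trivial when $|A|=1$ and follows from minimality otherwise. Applying it to $A$ and to $V\setminus A$ gives
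$$e(A,V\setminus A)\ \ge\ hm\log m-h|A|\log|A|-h(m-|A|)\log m\ =\ h|A|\log\frac m{|A|}.$$
Thus (1) holds, the case $A=V$ being trivial, and the Lemma applies to $H$. The minimum degree bound also gives $m>h\ge1/p$.

Form disjoint sets $S_{ij}\subseteq X$, for $1\le i<j\le t$, as follows. Each element of $X$ independently goes into at most one of the sets, going into any given one with probability $p$. Then each $S_{ij}$ is $p$-random. Choose $x_1,\dots,x_t\in V$ uniformly, independently of each other and of these sets. For each pair $i<j$, consider three bad events:

- $x_i=x_j$, which has probability $1/m\le p$;
- $x_j\notin U_{x_i}(S_{ij})$, which has probability at most $p$ by the Lemma;
- $S_{ij}$ contains one of $x_1,\dots,x_t$, which has probability at most $tp$.

Since $\binom t2(t+2)p<1$, there is an outcome in which no bad event occurs. In this outcome the $x_i$ are distinct, and each pair $x_i,x_j$ is joined by an $S_{ij}$-path. The sets $S_{ij}$ are disjoint and contain none of $x_1,\dots,x_t$, so these paths form a rainbow subdivision of $K_t$. $\square$

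## 3. Proof of the Lemma

We use the elementary bounds
$$\min\{y,1\}\le\log(1+y)\le2y\qquad(y\ge0).\tag{2}$$
Write $S+z=S\cup\{z\}$ and $S-z=S\setminus\{z\}$. Fix $x$ and write $U(S)=U_x(S)$. This set can only grow when $S$ grows. Define
$$Y(S)=\log\frac m{|U(S)|},\qquad\qquad \Delta_z(S)=\log\frac{|U(S+z)|}{|U(S-z)|}\quad(z\in X).$$
Then $0\le Y\le\log m$ and $\Delta_z\ge0$. Whenever an argument is omitted, it is $S$.

Let $S$ be $q$-random, where $0<q<1$, and put $f(q)=\mathbb EY$. Since $1-|U|/m\le Y$, it suffices to prove that $f(p)\le p$. The Margulis–Russo formula states that
$$-f'(q)=\sum_{z\in X}\mathbb E\Delta_z.\tag{3}$$
To see this, give each $z$ its own probability $q_z$. Then $\mathbb EY$ is affine in $q_z$ with slope $-\mathbb E\Delta_z$, and (3) follows from the chain rule. We will bound the right side of (3) from below in terms of $f(q)$.

### Step 1: the effect of a colour

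We claim that, for every $S$,
$$\frac{e(U\cap S,\,V\setminus U)}{|U|}\ \le\ \sum_{c\in C}\Delta_c.\tag{4}$$

Let $uv$ be an edge of colour $c$ with $u\in U\cap S$ and $v\notin U$. Then one of its ends lies in $U(S+c)\setminus U(S-c)$. Indeed, if $u\notin U(S-c)$, then $u$ is such an end. Otherwise, take an $(S-c)$-path from $x$ to $u$. All its vertices lie in $U$, so it avoids $v$. As $u\in S$, appending $uv$ gives an $(S+c)$-path, and so $v$ is such an end.

Let $k_c$ be the number of these edges of colour $c$. They form a matching, so $k_c\le|U|$ and $|U(S+c)|\ge|U(S-c)|+k_c$. Using $|U(S-c)|\le|U|$ and (2), we get
$$\Delta_c\ \ge\ \log\Big(1+\frac{k_c}{|U|}\Big)\ \ge\ \frac{k_c}{|U|}.$$
Summing over $c$ proves (4).

### Step 2: the effect of a vertex

Let $N(u)$ be the neighbourhood of $u$ in $H$. For $u\in U$ define
$$b_u(S)=\log\frac{|U\cup N(u)|}{|U|}=\log\Big(1+\frac{|N(u)\setminus U|}{|U|}\Big),$$
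and for $u\in V\setminus U$ put $b_u(S)=0$. We claim that
$$\mathbb E\sum_{u\in V}b_u\ \le\ -\frac2q\,f'(q).\tag{5}$$

Adding $u$ to $S$ cannot shrink $U$ or $U\cup N(u)$, and it increases $\log|U|$ by at most $\Delta_u$. Hence $b_u(S)\le b_u(S+u)+\Delta_u(S)$. The set $S+u$ is distributed as $S$ conditioned on $u\in S$, so
$$\mathbb Eb_u\ \le\ \frac1q\,\mathbb E\big[b_u\mathbf 1_{u\in S}\big]+\mathbb E\Delta_u.$$
Moreover, by (2) and (4),
$$\sum_{u\in V}b_u\mathbf 1_{u\in S}\ \le\ \frac{2\,e(U\cap S,\,V\setminus U)}{|U|}\ \le\ 2\sum_{c\in C}\Delta_c.$$
Together these give
$$\mathbb E\sum_{u\in V}b_u\ \le\ \frac2q\sum_{c\in C}\mathbb E\Delta_c+\sum_{u\in V}\mathbb E\Delta_u,$$
and (5) follows from (3).

### Step 3: expansion

We claim that, for every $S$,
$$\sum_{u\in V}b_u\ \ge\ \frac12\min\{|U|,\,hY\}.\tag{6}$$

Let $A$ be the set of vertices of $U$ that have at most $|U|$ neighbours outside $U$. By (2),
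$$\sum_{u\in V}b_u\ \ge\ |U\setminus A|+\frac{e(A,V\setminus U)}{|U|}.$$
If $|A|<|U|/2$, the first term gives (6). Otherwise we use $e(A,U\setminus A)\le|U|\,|U\setminus A|$ and then (1) to obtain
$$\sum_{u\in V}b_u\ \ge\ \frac{e(A,V\setminus A)}{|U|}\ \ge\ \frac h2\log\frac m{|A|}\ \ge\ \frac{hY}2.$$
This proves (6).

We next bound the expectation of the minimum in (6). Let $B$ count the edges at $x$ whose colour lies in $S$. Each of these edges is an $S$-path, so $|U|\ge B$. Since the colouring is proper, $B$ is binomial, and its mean $\mu$ is at least $qh\log m$. Chebyshev's inequality gives $\mathbb P(B<\mu/2)\le4/\mu$.

The quantity $qhY/2$ is always at most $\mu/2$ and at most $hY$. Therefore
$$\min\{|U|,hY\}\ \ge\ \frac{qhY}2-\frac\mu2\,\mathbf 1_{B<\mu/2}.$$
Taking expectations and using (6), we find that
$$\mathbb E\sum_{u\in V}b_u\ \ge\ \frac{qhf(q)}4-1.\tag{7}$$

### Step 4: integration

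Combining (5) and (7) gives
$$-f'(q)\ \ge\ \frac q8\,\big(qhf(q)-4\big).$$
Suppose that $f(p)>p$. The function $f$ is nonincreasing and $h\ge128p^{-3}$, so for $p/2\le q\le p$ we have $qhf(q)\ge p^2h/2\ge8$. On this interval, therefore,
$$-f'(q)\ \ge\ \frac{q^2h}{16}f(q)\ \ge\ \frac{p^2h}{64}f(q).$$
Integrating, and using $f(p/2)\le\log m$ and the hypothesis on $h$, we obtain
$$f(p)\ \le\ e^{-p^3h/128}\log m\ \le\ 2^{-\log(p^{-1}\log m)}\log m\ =\ p,$$
a contradiction. Hence $f(p)\le p$, which proves the Lemma and so the Theorem. $\square$
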